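\documentclass[preprint,aps,prd,a4paper,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Exact Viability Criteria for the Scalar Field in Scalar-Tensor Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brans-Dicke-Bergmann-Wagoner (BDBW) form of the Jordan frame is related to the Einstein frame by a field redefinition that is singular at the zero $\varphi_c$ of the matter coupling. It has been proposed that only solutions avoiding $\varphi_c$ are viable. We replace this constraint by necessary and sufficient criteria in both directions, without assuming any spacetime symmetry. A solution crossing $\varphi_c$ solves a BDBW theory if and only if the coupling function and the potential are even about $\varphi_c$ over the range crossed. Conversely, a smooth BDBW solution has a twice continuously differentiable Einstein-frame counterpart if and only if a certain $\mathbb{Z}_2$ class vanishes. We also prove that the BDBW evolution through $\varphi_c$ is unique as long as $\varphi-\varphi_c$ and its first two derivatives have no common zero. Without this condition, both uniqueness and frame equivalence can fail. For each $N\ge2$ we construct $4^{N-1}$ global vacuum solutions on $\mathbb{R}^4$ that coincide near a Cauchy surface, only $2^{N-1}$ of which exist in the Einstein frame.
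\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) has passed its experimental tests so far, and the scalar-tensor (ST) theory is the standard alternative against which it is compared. The theory goes back to Jordan and Fierz~\cite{Jordan} and to Brans and Dicke~\cite{BD}. Bergmann and Wagoner~\cite{BW} allowed a field-dependent parameter $\omega$ and a potential. Of special interest are the models in which $\omega$ diverges at a finite value of the scalar field. Damour and Nordtvedt found that cosmological evolution can drive the field to this value~\cite{DN}, and the spontaneous scalarization of Damour and Esposito-Far\`ese starts from it~\cite{DEF}.

Matter couples minimally in the Jordan frame, whereas most calculations are done in the Einstein frame. The two descriptions agree wherever the redefinition of the scalar field is invertible~\cite{Flanagan,KL}. In the Brans-Dicke-Bergmann-Wagoner (BDBW) variables, invertibility is lost at $\omega=\infty$. This is the value $\varphi_c$ at which the Einstein-frame coupling $\alpha(\varphi)$ vanishes.

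J\"arv, Kuusk and Saal argued that the correspondence between the frames breaks down there~\cite{JKS07}. They later found that cosmological trajectories can bounce off this value, with an apparent loss of predictability~\cite{JKS10}. With Vilson, they gave sufficient conditions under which perturbed Friedmann solutions still correspond~\cite{JKSV}. Geng, Kuan and Luo proposed the \emph{$\alpha$-constraint} $\alpha\ne0$, by which every solution crossing $\varphi_c$ is to be discarded~\cite{GKL}, and used it to exclude parameters in core-collapse simulations~\cite{GKL2}. These works leave three problems for a general spacetime.

(i) Which Einstein-frame solutions are BDBW solutions? We show that crossing is allowed exactly when the theory has a reflection symmetry over the range crossed (Theorem~\ref{T1}). This step is elementary, and reflections about $\varphi_c$ are already discussed in~\cite{JKS07,GKL}.

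(ii) Which BDBW solutions are Einstein-frame solutions? One has to extract a square root of a smooth nonnegative function, and in general no $C^2$ root exists~\cite{Glaeser}. We show that the gravitational field equations remove this difficulty and leave one topological obstruction (Theorem~\ref{T2}). No assumption is made on the set where $\omega=\infty$.

(iii) Does the BDBW theory predict what happens after $\omega$ diverges? We prove that it does under a condition much weaker than the $\alpha$-constraint (Theorem~\ref{T3}). We then construct global, asymptotically flat solutions for which it does not, and for which the obstruction in (ii) is nonzero (Theorem~\ref{T4}).

The last construction changes the relative signs of separated wave packets. This idea is due to Wallstrom, who used it for the Madelung equations of quantum mechanics~\cite{Wallstrom}; see also~\cite{MS}. Scalar fields defined only up to a sign are the twisted fields of Isham~\cite{Isham}. The local recovery of a scalar field from the Ricci tensor is treated in~\cite{KT}.

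In Sec.~II we set up the two frames and prove the general criteria. In Sec.~III we apply them to specific models and construct the counterexamples. Sec.~IV contains our conclusions.

\section{Scalar-Tensor Theories}

\subsection{Conformal Frames and the Critical Value}

The spacetime $M$ is connected and has signature $(-+++)$. The Einstein-frame action is
\begin{equation}\label{SE}
S=\int d^4x\,\frac{\sqrt{-g^\star}}{16\pi G}\Big(R^\star-2g^{\star\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-4V(\varphi)\Big)+S_m[\Psi_m,A^2(\varphi)g^\star_{\mu\nu}],
\end{equation}
where $A>0$ and $V$ are smooth on an open interval. We assume that $\alpha=d\ln A/d\varphi$ has exactly one zero $\varphi_c$, and that $\beta_c=\alpha'(\varphi_c)\neq0$. We put $\psi=\varphi-\varphi_c$ and say that a solution \emph{crosses} $\varphi_c$ if $\psi$ takes both signs. In terms of
\begin{equation}
E_{\mu\nu}=\tfrac12R^\star_{\mu\nu}-4\pi G\big(T^\star_{\mu\nu}-\tfrac12T^\star g^\star_{\mu\nu}\big),
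\end{equation}
the field equations are
\begin{equation}\label{EE}
E_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+Vg^\star_{\mu\nu},\qquad
\square^\star\varphi=V'-4\pi G\alpha T^\star .
\end{equation}

With the Jordan metric $g=A^2g^\star$ and $F=A^{-2}$, the action becomes, up to a boundary term,
\begin{equation}\label{SJ}
S=\int d^4x\,\frac{\sqrt{-g}}{16\pi G}\Big(FR-2F(1-3\alpha^2)g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-4F^2V\Big)+S_m[\Psi_m,g_{\mu\nu}].
\end{equation}
This is a Jordan-frame action of the general type used in~\cite{Flanagan,GKL}. Its coefficients are smooth, and the passage from \eqref{SE} to \eqref{SJ} is invertible even at $\varphi_c$. The Weyl transformation therefore imposes no constraint.

The singularity appears when $F$ itself is taken as the field. This gives the BDBW action
\begin{equation}\label{SB}
S=\int d^4x\,\frac{\sqrt{-g}}{16\pi G}\Big(\Phi R-\frac{\omega(\Phi)}{\Phi}g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi-U(\Phi)\Big)+S_m[\Psi_m,g_{\mu\nu}],
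\end{equation}
with
\begin{equation}\label{dict}
\Phi=A^{-2},\qquad g^\star=\Phi g,\qquad 2\omega+3=\alpha^{-2},\qquad U=4\Phi^2V .
\end{equation}
The map $\varphi\mapsto\Phi$ has an extremum $\Phi_c$ at $\varphi_c$. It is a diffeomorphism on each of the \emph{branches} $\psi>0$ and $\psi<0$, where the two sets of field equations are equivalent. We call $(g,\Phi)$ the \emph{image} of $(g^\star,\varphi)$.

Since $T^\star_{\mu\nu}=T_{\mu\nu}/\Phi$, the tensor $E_{\mu\nu}$ is built from $g$, $\Phi$ and the matter fields alone. The BDBW metric equation reads
\begin{equation}\label{EB}
E_{\mu\nu}=\frac{2\omega+3}{4\Phi^2}\,\partial_\mu\Phi\,\partial_\nu\Phi+\frac{U}{4\Phi^2}\,g^\star_{\mu\nu}.
\end{equation}

We must say what a solution is when $\omega$ diverges. Let $\omega$ and $U$ be smooth on one side of $\Phi_c$, with $U$ continuous up to $\Phi_c$. A \emph{BDBW solution} consists of smooth fields $g$, $\Phi$, $\Psi_m$ such that
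\begin{itemize}
\item the matter equations hold everywhere;
\item the metric and scalar equations of \eqref{SB} hold where $\Phi\neq\Phi_c$;
\item on any open set where $\Phi\equiv\Phi_c$, \eqref{EB} holds without its kinetic term, so that the theory reduces to GR.
\end{itemize}
The open sets in the last two conditions have a dense union $D\subset M$.

\subsection{Transformation from the Einstein to the Jordan Frame}

\begin{theorem}\label{T1}
Let $(g^\star,\varphi)$ be a smooth solution of \eqref{EE}, and let $\ell=\min\{\sup\psi,\,\sup(-\psi)\}$. Its image is a solution of some BDBW theory if and only if
\begin{equation}\label{even}
A(\varphi_c+s)=A(\varphi_c-s),\quad V(\varphi_c+s)=V(\varphi_c-s)\qquad\text{for }0<s<\ell .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the image solves \eqref{EB} for some $\omega$ and $U$. If $\ell\le0$ there is nothing to prove, so let $\ell>0$. At a point with $\psi\ne0$ and $d\varphi\ne0$, the tensors $d\Phi\otimes d\Phi$ and $g^\star$ are linearly independent. Comparing \eqref{EE} with \eqref{EB} at this point gives
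\begin{equation}\label{match}
2\omega(\Phi)+3=\alpha(\varphi)^{-2},\qquad U(\Phi)=4\Phi^2V(\varphi).
\end{equation}
By Sard's theorem and continuity, \eqref{match} holds for every $\varphi\ne\varphi_c$ in the range of the solution.

Let $\varphi_\pm(\Phi)$ be the inverses of $A^{-2}$ on the two branches. For the values of $\Phi$ attained on both branches, \eqref{match} gives $\alpha(\varphi_+)=-\alpha(\varphi_-)$ and $V(\varphi_+)=V(\varphi_-)$. Since $d\varphi_\pm/d\Phi=-1/(2\Phi\alpha(\varphi_\pm))$, the sum $\varphi_++\varphi_-$ is constant, and hence equals $2\varphi_c$. These values of $\Phi$ cover $0<|\psi|<\ell$, which proves \eqref{even}.

Conversely, assume \eqref{even}. Choose the branch on which the range of $|\psi|$ contains its range on the other, and define $\omega$ and $U$ from this branch by \eqref{dict}. Near a point on the other branch, $\psi\to-\psi$ gives a solution on the chosen branch with the same $g$ and $\Phi$. The BDBW equations thus hold wherever $\Phi\ne\Phi_c$. On an open set where $\psi\equiv0$, the first equation in \eqref{EE} is the required GR equation.
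\end{proof}

\subsection{Transformation from the Jordan to the Einstein Frame}\label{S:lift}

We now start from a BDBW theory in which $\omega$ has a simple pole. Precisely, $U$ and $(2\omega+3)^{-1}$ are smooth up to the endpoint $\Phi_c$ of their interval, and the latter is positive except for a simple zero at $\Phi_c$. The function
\begin{equation}
f=\bigg(\int_{\Phi_c}^{\Phi}\frac{\sqrt{2\omega(\tilde\Phi)+3}}{2\tilde\Phi}\,d\tilde\Phi\bigg)^2
\end{equation}
is then $|\Phi-\Phi_c|$ times a smooth positive function of $\Phi$. Setting $\psi^2=f$ makes $A$ and $V$ smooth functions of $\psi^2$. By Theorem~\ref{T1}, this even extension is the only Einstein-frame theory compatible with crossing, and we use it from now on.

For a BDBW solution, $f\geq 0$ is a smooth function on $M$. The key observation is that
\begin{equation}
Q_{\mu\nu}=E_{\mu\nu}-Vg^\star_{\mu\nu}
\end{equation}
is smooth on $M$ as well. So is $c=(V'-4\pi G\alpha T^\star)/\psi$, because $V'$ and $\alpha$ are odd in $\psi$. The BDBW equations say that
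\begin{equation}\label{Q}
Q=d\sqrt f\otimes d\sqrt f,\qquad \square^\star\sqrt f=c\sqrt f\qquad\text{where }f>0,
\end{equation}
and that $Q=0$ in the interior of $\{f=0\}$.

We define the \emph{degenerate set}
\begin{equation}
Z=\{p\in M:\ \Phi-\Phi_c\text{ and its derivatives up to order four vanish at }p\}.
\end{equation}
It is closed. For the image of a smooth Einstein-frame solution, $Z$ is the set where $\psi$, $\partial\psi$ and $\partial^2\psi$ all vanish.

\begin{lemma}\label{L1}
Near each $p\notin Z$ there is a smooth function $\psi$ with
\begin{equation}\label{root}
\psi^2=f,\qquad d\psi\otimes d\psi=Q,\qquad\square^\star\psi=c\psi .
\end{equation}
Every $C^2$ square root of $f$ equals $\psi$ or $-\psi$ near $p$.
\end{lemma}

\begin{proof}
We may assume $f(p)=0$. As $f\ge0$, it vanishes at $p$ to order $2k$ with $k=1$ or $2$. Choose coordinates $(x,y^1,y^2,y^3)$ centered at $p$ such that $f=ax^{2k}+O(x^{2k+1})$ on the $x$-axis, with $a>0$. Write $q=Q_{xx}$ and denote $\partial_x$ by a prime. By \eqref{Q},
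\begin{equation}\label{ids}
q\ge0,\qquad f'^2=4fq,\qquad 2qf''-q'f'=4q^2
\end{equation}
on $D$, and hence everywhere by continuity.

If $k=1$, the second relation gives $q(p)=a>0$, and $\psi=f'/(2\sqrt q)$ is a smooth root.

If $k=2$, then $q=4ax^2+O(x^3)$ on the axis. The equation $q'=0$ therefore defines a smooth hypersurface $x=s(y)$ through $p$. Differentiating the last relation in \eqref{ids} once and twice gives
\begin{align}
q'f''+2qf'''-q''f'&=8qq',\\
3q'f'''+2qf''''-q'''f'&=8q'^2+8qq''.
\end{align}
On $x=s(y)$ the first equation becomes $f'=2qf'''/q''$. Substituting this in the second, we find
\begin{equation}
q\,\Big(f''''-\frac{q'''f'''}{q''}-4q''\Big)=0\qquad\text{on }x=s(y).
\end{equation}
At $p$ the bracket equals $24a-0-32a\neq0$. Thus $q$ vanishes on the hypersurface near $p$, and $q=(x-s)^2e$ with $e$ smooth and positive. By \eqref{ids}, $f'$ also vanishes on the hypersurface. It follows that
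\begin{equation}
\psi=\frac{f'}{2(x-s)\sqrt e}
\end{equation}
is smooth, and $\psi^2=f$.

In both cases $\{\psi\neq0\}$ is dense near $p$, so \eqref{Q} implies \eqref{root}. If $\tilde\psi$ is another $C^2$ root, the 2-jets of $\tilde\psi$ and $\psi$ agree up to sign on this dense set, and hence at every point. The 2-jet of $\psi$ does not vanish outside $Z$, so the sign is locally constant.
\end{proof}

The local roots $\pm\psi$ form a double cover of $M\setminus Z$. We denote its class by
\begin{equation}
w\in H^1(M\setminus Z;\mathbb{Z}_2).
\end{equation}
This class can be read off from $\Phi$. Suppose that the zeros of $\Phi-\Phi_c$ along a smooth closed curve in $M\setminus Z$ have finite orders $2n_1,\dots,2n_j$. Then $w$ takes the value $n_1+\dots+n_j$ modulo $2$ on the curve. In particular, each ordinary bounce of $\Phi$ off $\Phi_c$ contributes $1$.

It remains to control the roots near $Z$.

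\begin{lemma}\label{L2}
Let $p\in Z$, and let $r$ be the coordinate distance from $p$. Near $p$ we have $Q=O(r^4)$, and the local roots on $M\setminus Z$ obey $|\partial^j\psi|=O(r^{3-j})$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
We use Glaeser's inequality~\cite{Glaeser}. If $h\ge0$ and $|h''|\le K$ on $[-r,r]$, and $h(0)\le Kr^2/2$, then
\begin{equation}\label{Gl}
h'(0)^2\le2Kh(0).
\end{equation}
To see this for $h(0)>0$, put $s=\pm\sqrt{2h(0)/K}$ in $0\le h(0)+sh'(0)+Ks^2/2$. For $h(0)=0$ we have $h'(0)=0$.

Since $f\ge0$, its fifth-order Taylor term at $p$ vanishes together with the lower ones. Thus $f=O(r^6)$ and $\partial^2f=O(r^4)$. Let $\xi$ be a constant unit vector in the chart. At a point at distance $r$ from $p$, apply \eqref{Gl} to $f$ in the direction $\xi$, with $K$ a large multiple of $r^4$. Where $f>0$ this gives
\begin{equation}
Q(\xi,\xi)=\frac{(\partial_\xi f)^2}{4f}=O(r^4).
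\end{equation}
The bound holds on $D$, hence everywhere. As $Q$ is smooth, it implies $\partial^2Q=O(r^2)$.

Now apply \eqref{Gl} to $h=Q(\xi,\xi)$, with $K$ a large multiple of $r^2$. Outside $Z$ we have $h=(\partial_\xi\psi)^2$. Therefore $(\partial_\xi^2\psi)^2$ equals $(\partial_\xi h)^2/(4h)$ where $h>0$, and $\partial_\xi^2h/2$ where $h=0$. Both expressions are $O(r^2)$. Polarization in $\xi$ bounds the mixed derivatives.
\end{proof}

\begin{theorem}\label{T2}
A BDBW solution is the image of an Einstein-frame solution with $\varphi\in C^2$ if and only if $w=0$. In that case its Einstein-frame counterparts correspond one to one to the choices of a sign on each connected component of $M\setminus Z$. They are smooth outside $Z$, and smooth everywhere unless $Z$ contains an inextendible null geodesic.
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}, a $C^2$ counterpart restricts to a section of the double cover, so $w=0$.

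Conversely, let $w=0$. The sections are then labeled by one sign for each component. Take any section and extend it by zero on $Z$. By Lemma~\ref{L2} the extension is $C^2$, and its derivatives up to second order vanish on $Z$. The equations \eqref{root} hold outside $Z$ by Lemma~\ref{L1}, and on $Z$ both of their sides vanish. They are equivalent to \eqref{EE}. The matter equations involve only $g$, which is unchanged.

Finally, $\psi$ solves the linear equation $\square^\star\psi=c\psi$, whose coefficients are smooth. Its singular support lies in $Z$ and, by propagation of singularities~\cite{DH}, is a union of inextendible null geodesics.
\end{proof}

The $\alpha$-constraint is the special case in which $f$ has no zeros at all. For analytic solutions the obstruction can only come from the topology of $M$.

\begin{corollary}\label{C1}
Let $(2\omega+3)^{-1}$ and $U$ be real analytic up to $\Phi_c$. If $H^1(M;\mathbb{Z}_2)=0$, every real analytic BDBW solution on $M$ has a $C^2$ Einstein-frame counterpart.
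\end{corollary}

\begin{proof}
We may assume $f\not\equiv0$. Analytic germs have unique factorization, so near any point $f=\kappa h^2$ with $\kappa\ge0$ square-free. Being square-free means that $\{\kappa=d\kappa=0\}$ has complex codimension at least two, and this persists at nearby points. The factorization is unique up to $(\kappa,h)\to(\kappa/e^2,eh)$, with $e$ a nonvanishing germ. Hence the germs $\pm h\sqrt\kappa$ are well defined and form a double cover of the whole of $M$, which is trivial by assumption.

Outside $Z$, the root constructed in Lemma~\ref{L1} is analytic. There $\kappa$ does not vanish, and the two covers coincide. Thus $w=0$.
\end{proof}

\subsection{Initial Value Problem in the Jordan Frame}

We assume that the Einstein-frame Cauchy problem is well posed, in the sense of local existence, geometric uniqueness and Cauchy stability. This holds in vacuum~\cite{Ringstrom}. Smooth data on a hypersurface $\Sigma$ then have a maximal globally hyperbolic development~\cite{CBG}.

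Uniqueness in the BDBW theory does not follow automatically, because a competing solution need not have an Einstein-frame counterpart. We compare BDBW solutions that agree to all orders on $\Sigma$. If $\Phi\neq\Phi_c$ on a dense subset of $\Sigma$, this follows by continuity from the equality of the usual Cauchy data.

\begin{theorem}\label{T3}
Let $(M_1,g_1^\star,\psi_1)$ be a maximal Einstein-frame development of data on $\Sigma$, and suppose that
\begin{equation}\label{crit}
(\psi_1,\ \partial\psi_1,\ \partial^2\psi_1)\neq0\qquad\text{at every point of }M_1 .
\end{equation}
Let $M_2$ be a globally hyperbolic BDBW solution with Cauchy surface $\Sigma$ that agrees to all orders on $\Sigma$ with the image of $M_1$. Then $M_2$ is isometric to a part of that image, by a map preserving $\Phi$ and the matter fields.
\end{theorem}

\begin{proof}
All metric notions refer to $g^\star$. The degenerate set $Z$ of $M_2$ does not meet $\Sigma$. Let $Z_+$ and $Z_-$ be its parts to the future and past of $\Sigma$. Global hyperbolicity makes $J^\pm(Z_\pm)$ closed, so
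\begin{equation}
M'=M_2\setminus\big(J^+(Z_+)\cup J^-(Z_-)\big)
\end{equation}
is an open region with Cauchy surface $\Sigma$. At each point of $\Sigma$, exactly one of the two local roots has the same Taylor series as $\psi_1$. The double cover is thus trivial on $\Sigma$, and hence on $M'\simeq\mathbb{R}\times\Sigma$. The resulting root $\psi$ makes $M'$ an Einstein-frame development of the given data. By maximality there is an embedding $\iota:M'\to M_1$. It remains to prove that $Z$ is empty.

Suppose that $z\in Z_+$. Minimizing a time function on the compact set $Z_+\cap J^-(z)$ gives a point $z_0$ with $Z_+\cap J^-(z_0)=\{z_0\}$. For $o\in I^+(z_0)$ close to $z_0$, the compact set $Z_+\cap J^-(o)$ lies in a causally convex neighborhood of $o$ that is contained in a convex normal one. Let $p$ be a point of this set at the largest Lorentzian distance $d_0>0$ from $o$, and let $\gamma$ be the timelike geodesic through $p$ and $o$.

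For $d$ slightly larger than $d_0$, consider the level set at distance $d$ to the past of $o$. In it, take a small disk $S_d$ of fixed size centered on $\gamma$. This disk is spacelike and acausal, and it lies in $M'$ by the choice of $d_0$.

The function $\psi$ extends smoothly from $M'$ to $M_2$ as the solution of the linear equation $\square^\star\psi=c\psi$ with its data on $\Sigma$. The Einstein-frame data on $S_d$ therefore converge smoothly as $d\downarrow d_0$. By Cauchy stability, their developments contain a future segment of the central normal geodesic whose length is independent of $d$. These developments embed in $M_1$, since $M_1$ is maximal. Hence the geodesic $\iota\circ\gamma$ extends in $M_1$ beyond the parameter value of $p$.

In a frame parallel along $\gamma$, the function $f$ and its covariant derivatives up to order four tend to zero at $p$. The 4-jet of $\psi_1^2$ then vanishes at the corresponding point of $M_1$, which contradicts \eqref{crit}. The argument for $Z_-$ is the same.
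\end{proof}

Condition \eqref{crit} allows any number of crossings. In the massless vacuum theory it holds almost always, in the following sense.

\begin{corollary}\label{C2}
Let $V=0$, let $A$ be defined on the whole real line, and take any smooth vacuum Einstein-frame data. For almost every constant $s$, the conclusion of Theorem~\ref{T3} holds for the data with $\varphi$ replaced by $\varphi+s$.
\end{corollary}

\begin{proof}
The shift does not change the metric of the maximal development. It can violate \eqref{crit} only if $\varphi_c-s$ is a critical value of $\varphi$. These values form a null set by Sard's theorem.
\end{proof}

\section{Criteria in Specific Models}

\subsection{Quadratic Coupling with a Mass Term}

The model studied in~\cite{GKL} is
\begin{equation}\label{model}
\ln A=\alpha_0\varphi+\tfrac12\beta_0\varphi^2,\qquad V=m^2\varphi^2,\qquad\varphi_c=-\alpha_0/\beta_0,
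\end{equation}
with $\beta_0\neq0$. Here $A$ is always even about $\varphi_c$, while
\begin{equation}
V(\varphi_c+s)-V(\varphi_c-s)=4m^2\varphi_c\,s .
\end{equation}
By Theorem~\ref{T1}, a crossing solution is a BDBW solution if and only if $m\alpha_0=0$.

For $m\alpha_0=0$, no smooth solution has to be discarded. The BDBW theory is
\begin{equation}
\frac1{2\omega+3}=-\beta_0\ln\frac{\Phi}{\Phi_c},\qquad U=-\frac{4m^2}{\beta_0}\,\Phi^2\ln\frac{\Phi}{\Phi_c},
\end{equation}
and Theorems~\ref{T2} and~\ref{T3} apply to it.

For $m\alpha_0\neq0$, the no-crossing rule of~\cite{GKL} is exactly the condition for solving a BDBW theory. It is not a condition for the existence of a Jordan frame, since the crossing solutions still solve \eqref{SJ}. This applies to the core-collapse waveform of~\cite{Sperhake} that was rejected in~\cite{GKL}.

\subsection{Wave Packets in the Massless Theory}

We now show that the BDBW theory has solutions that the Einstein frame misses, even on $\mathbb{R}^4$ and for weak fields. The result covers \eqref{model} with $m=0$ and small $\alpha_0$.

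\begin{theorem}\label{T4}
Consider a BDBW theory as in Sec.~\ref{S:lift} with $U=0$, and let $N\ge2$. For every $\varphi_0$ close enough to $\varphi_c$ there are $4^{N-1}$ asymptotically flat vacuum solutions on $\mathbb{R}^4$, with $\Phi\to A(\varphi_0)^{-2}$ at spatial infinity and $g^\star$ causally geodesically complete, such that:

(a) They all coincide on a neighborhood of a Cauchy surface $\Sigma$.

(b) No two are related by an isometry that fixes $\Sigma$ pointwise and preserves $\Phi$ and the time orientation. If $\beta_c\neq1/3$, this remains true without requiring $\Phi$ to be preserved.

(c) Exactly $2^{N-1}$ of them have an Einstein-frame counterpart. For the others, no $C^2$ scalar field solves the massless vacuum equations \eqref{EE} with the metric $g^\star$.
\end{theorem}

\begin{proof}
\emph{Initial data.} Let $h(|x|)\ge0$ be a smooth function on $\Sigma=\mathbb{R}^3$ that is positive exactly for $|x|<1$. Put $x_i=(4i,0,0)$ and $h_i=h(|x-x_i|)$ for $i=1,\dots,N$. Let $\chi$ be smooth, compactly supported and equal to $1$ on the ball $B=\{|x|\le4N+4\}$.

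Write $\eta=\varphi_0-\varphi_c$ and take $\epsilon>0$. For each sign vector $\sigma\in\{\pm1\}^N$ with $\sigma_1=1$, consider the Einstein-frame data
\begin{equation}\label{data}
g^\star_{ab}=\Omega^4\delta_{ab},\qquad K_{ab}=0,\qquad\psi=\eta(1-\chi),\qquad\partial_n\psi=\epsilon\,\Omega^{-2}\sum_i\sigma_ih_i,
\end{equation}
where $n$ is the future unit normal. The momentum constraint holds because $\partial_n\psi$ and $\partial_a\psi$ have disjoint supports. The Hamiltonian constraint is the linear equation
\begin{equation}
-4\Delta\Omega=\Big(\epsilon^2\sum_ih_i^2+\eta^2|\nabla\chi|^2\Big)\Omega ,
\end{equation}
which does not contain $\sigma$. For small $\epsilon$ and $\eta$, its Neumann series gives a smooth solution $\Omega=1+O(\epsilon^2+\eta^2)$ that tends to $1$ at infinity. Outside a fixed ball $\Omega$ is harmonic, so it has a multipole expansion with mass and remainder of the same small order.

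\emph{Global solutions.} We use Theorem~1.1 of Lindblad and Rodnianski~\cite{LR}. It concerns smooth asymptotically flat Einstein-scalar data on $\mathbb{R}^3$. Let $H$ be the spatial metric minus its flat part and its cut-off mass term. Suppose that the mass and the norms
\begin{equation}
\big\|(1+|x|)^{1/2+\nu+j}\,\nabla^j(\nabla H,\,K,\,\nabla\varphi,\,\partial_n\varphi)\big\|_{L^2},\qquad j\le6,
\end{equation}
are small enough, for a fixed small $\nu>0$, and that $\varphi-\varphi_0$ decays. Then the development exists for all $t\ge0$ in wave coordinates, stays close to Minkowski spacetime, and is future causally geodesically complete.

In our case $H=O(|x|^{-2})$, with the corresponding decay of derivatives, and the scalar entries have compact support. All the norms tend to zero with $(\epsilon,\eta)$. Applying the theorem in both time directions gives a complete solution $M^\sigma$ on $\mathbb{R}^4$.

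\emph{Gluing.} Cover $\Sigma$ by the balls $|x-x_i|<2$ and the complement of the supports of the $h_i$. On each of these open sets, the data for two sign vectors $\sigma$ and $\tau$ are either equal or related by $\psi\to-\psi$. By local uniqueness, the images of $M^\sigma$ and $M^\tau$ coincide near $\Sigma$ in Gaussian normal coordinates.

Let $M^{\sigma\tau}$ be the past half of the image of $M^\sigma$ joined to the future half of the image of $M^\tau$. Near each point it is the image of a smooth Einstein-frame solution, so it is a BDBW solution. Its metric $g^\star$ is causally geodesically complete because each half is complete in its own time direction. There are $4^{N-1}$ such solutions, and they satisfy (a).

\emph{Reading off the signs.} For $1\le i<N$, follow the future and past normal geodesics of $g$ from $y_i=(4i+2,0,0)$ for a proper time $2A(\varphi_c)$. Call the endpoints $p_i^\pm$. For $\rho\in\{\pm1\}^N$, let $\psi^\rho$ solve $\square^\star\psi^\rho=0$ on $M^{\sigma\tau}$ with
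\begin{equation}\label{rho}
\psi^\rho=0,\qquad\partial_n\psi^\rho=\epsilon\,\Omega^{-2}\sum_j\rho_jh_j\qquad\text{on }B .
\end{equation}
As $(\epsilon,\eta)\to0$, Cauchy stability shows that $g^\star$ tends smoothly to the Minkowski metric on compact subsets of each half. Hence $p_i^\pm\to(\pm2,y_i)$, which lies in the interior of the domain of dependence of $B$. Near this point $\psi^\rho/\epsilon$ tends in $C^1$ to $\sum_j\rho_j\psi_j$, where
\begin{equation}
\psi_j=\frac{\operatorname{sgn}t}{2r_j}\int_{||t|-r_j|}^{|t|+r_j}s\,h(s)\,ds,\qquad r_j=|x-x_j| .
\end{equation}

Only $\psi_i$ and $\psi_{i+1}$ are nonzero near $(\pm2,y_i)$. At this point their time derivatives vanish. Their spatial gradients are opposite and have length $k/2$, with $k=\frac14\int_0^1s\,h(s)\,ds>0$. Therefore
\begin{equation}\label{lim}
2\epsilon^{-2}g^{\star\mu\nu}\partial_\mu\psi^\rho\,\partial_\nu\psi^\rho\Big|_{p_i^\pm}\longrightarrow k^2(1-\rho_i\rho_{i+1}).
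\end{equation}
The trace of the metric equation is $R^\star=2g^{\star\mu\nu}\partial_\mu\psi\,\partial_\nu\psi$. Taking $\rho=\sigma$ in the past and $\rho=\tau$ in the future, we obtain
\begin{equation}\label{curv}
\epsilon^{-2}R^\star(p_i^-)\to k^2(1-\sigma_i\sigma_{i+1}),\qquad
\epsilon^{-2}R^\star(p_i^+)\to k^2(1-\tau_i\tau_{i+1}).
\end{equation}
There are finitely many sign vectors, so these limits are uniform in $\sigma$, $\tau$ and $\rho$.

For small $(\epsilon,\eta)$, the values of $R^\star$ at the points $p_i^\pm$ thus determine $\sigma$ and $\tau$. An isometry as in (b) preserves these points and values, which proves the first claim in (b). The scalar curvature of the Jordan metric is
\begin{equation}
R=\Phi\,(1-3\alpha'-3\alpha^2)\,R^\star ,
\end{equation}
and the prefactor tends to $\Phi_c(1-3\beta_c)$. This proves the second claim.

\emph{Absence of a counterpart.} Suppose that a $C^2$ function $\tilde\psi$ solves $R^\star_{\mu\nu}=2\partial_\mu\tilde\psi\,\partial_\nu\tilde\psi$ and $\square^\star\tilde\psi=0$ on $M^{\sigma\tau}$. On $B$, the Ricci tensor fixed by \eqref{data} shows that $\tilde\psi$ is constant and that $(\partial_n\tilde\psi)^2=\epsilon^2\Omega^{-4}\sum_jh_j^2$. Each set $\{h_j>0\}$ is connected. After subtracting a constant, $\tilde\psi$ therefore has the data \eqref{rho} for some $\rho$.

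By uniqueness for the linear wave equation, $\tilde\psi=\psi^\rho$ near the points $p_i^\pm$. Comparing \eqref{lim} with \eqref{curv} gives
\begin{equation}
\sigma_i\sigma_{i+1}=\rho_i\rho_{i+1}=\tau_i\tau_{i+1}\qquad\text{for all }i,
\end{equation}
so $\sigma=\tau$. Conversely, $M^{\sigma\sigma}$ is the image of $M^\sigma$. This proves (c).
\end{proof}

The mechanism is simple. While the packets are separated by a region with $\Phi=\Phi_c$, the BDBW variables do not record their relative signs. The signs become observable once the packets overlap. Thus $M^{\sigma\sigma}$ and $M^{\sigma\tau}$ have the same entire past but different futures. For $\sigma\neq\tau$, the signs required by the past and future overlaps disagree, and $w\neq0$ although $\mathbb{R}^4$ is contractible.

\subsection{Two Exact Solutions}

The following vacuum solutions with $U=0$ show the limits of Theorem~\ref{T2} and Corollary~\ref{C1}. In both, the amplitude $\epsilon>0$ is small enough for $\psi$ to stay in the domain of $A$.

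First, the counterpart of a smooth BDBW solution need not be smooth. The plane wave
\begin{equation}
g^\star=-2\,du\,dv-\psi'(u)^2(x^2+y^2)\,du^2+dx^2+dy^2
\end{equation}
solves \eqref{EE} for any profile $\psi(u)$. Let $\zeta\ge0$ be smooth, supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. Take
\begin{equation}
\psi(u)=\epsilon\sum_{n\ge1}a_n\,\zeta(2^nu-1)\big[(u-2^{-n})^2+a_n^4\big]^{3/2},\qquad a_n=e^{-n^2}.
\end{equation}
The terms have disjoint supports. Where $\zeta\equiv1$, both $\psi^2$ and $\psi'^2$ are polynomials with coefficients $O(a_n^2)$. On the rest of the $n$th support, each of their derivatives is bounded by $a_n^2$ times a fixed power of $2^n$. Hence $g$ and $\Phi$ are smooth, also at $u=0$.

However, $\psi>0$ near $u=2^{-n}$, so every counterpart equals $\pm\psi$ there, and $\psi''''(2^{-n})=9\epsilon/a_n\to\infty$. No counterpart is $C^4$ near $u=0$.

Second, the topological assumption in Corollary~\ref{C1} cannot be dropped. For the plane-symmetric metric $g^\star=e^{2\lambda}(-dt^2+dx^2)+t\,(dy^2+dz^2)$ with $t>0$, the equations \eqref{EE} reduce to~\cite{TT}
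\begin{equation}
\psi_{tt}+\frac{\psi_t}{t}=\psi_{xx},\qquad\lambda_x=2t\psi_t\psi_x,\qquad\lambda_t=-\frac1{4t}+t(\psi_t^2+\psi_x^2).
\end{equation}
With the Bessel function $J_0$, they are solved by
\begin{equation}
\psi=\epsilon J_0(t)\sin x,\qquad
\lambda=-\tfrac14\ln t+\epsilon^2\Big(tJ_0J_0'\sin^2x+\int_0^tsJ_0(s)^2\,ds\Big).
\end{equation}
Under $x\to x+\pi$, the fields $g$ and $\Phi$ are invariant, while $\psi$ changes sign. The quotient is a BDBW solution, analytic when the theory is, with $Z=\emptyset$ and $w\neq0$.

\section{Conclusions}

We have determined when the BDBW and Einstein descriptions of a solution correspond at $\omega=\infty$. From the Einstein frame to the BDBW theory, the exact condition is the reflection symmetry \eqref{even}. For the quadratic model, the no-crossing rule is thus needed precisely when $m\alpha_0\neq0$, and then only if one insists on BDBW variables. In the opposite direction, for any theory in which $\omega$ has a simple pole, the exact condition is $w=0$.

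In a reflection-symmetric theory, crossing $\varphi_c$ does no harm by itself. The evolution remains unique as long as $\varphi-\varphi_c$ does not vanish together with its first two derivatives. When the field rests at $\varphi_c$ on an open region, however, the BDBW equations can lose both determinism and equivalence to the Einstein frame, even for weak, globally regular fields. The Jordan-frame action \eqref{SJ} retains the sign of $\varphi-\varphi_c$ and has neither defect.

One question remains open. Condition \eqref{crit} is sufficient for uniqueness, while our counterexamples have $\Phi-\Phi_c$ vanishing to infinite order. We have not decided whether uniqueness can fail at a zero of finite order six or higher.

\end{document}
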